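# Onset of chaotic fluctuation of temperature on an environmental interface with time-dependent energy exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** The discrete energy balance equation of an environmental interface is a logistic equation whose coefficient depends on time. The coefficient is here allowed to vary arbitrarily in a range $[\alpha,\beta]$. For $\beta\le 27/8$, an explicit necessary and sufficient condition for the possibility of chaos is derived. The lowest threshold is $\beta=3$, and the onset of chaos depends discontinuously on the width of the range. For $\alpha<8/3$ and $\beta=3+\eta$, the largest attainable Lyapunov exponent and topological entropy are both asymptotic to $2\ln2\;\eta/\ln(1/\eta)$. For narrow ranges, the onset is shown to approach the Feigenbaum point by a universal power law.

## I. Introduction

The exchange of energy between a surface and its surroundings is never steady. Radiation, wind and humidity change, and a modeller usually knows bounds for the exchange coefficients much better than their course in time. Which bounds guarantee that the computed temperature is free of chaos?

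Mihailović, Kapor and Budinčević [1] reduced the discrete energy balance of an environmental interface to the logistic equation. With frozen coefficients they obtained the familiar chaotic interval, from $3.57$ to $4$, and examined it numerically. For time-dependent coefficients they expected chaos but left the parameter regime open. A two-layer version was later studied numerically [2].

Modulation is known to produce chaos below $3.57$ [3], an instance of the dynamic Parrondo paradox [4]. The regions surveyed in the recent review [5] were computed numerically for particular switching patterns. In the other direction, random logistic maps with coefficients below $3$ are known to contract, by work of Klünger and Steinsaltz (see [6]). The effect of weak random noise near the Feigenbaum point has been described by renormalization [7–9]. We know of no earlier determination of a chaotic region that takes every time dependence into account.

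In the next section we write down the equation and define the problem. We then find the exact region up to $\beta=27/8$, the strength of the chaos at its lowest threshold, and the law of onset for small fluctuations. No numerical experiment is used.

## II. Energy balance equation with time-dependent coefficients

Under the boundary conditions of [1], the difference $\xi$ between the interface and gas temperatures obeys
$$\frac{d\xi}{dt}=A_0\xi-A_2\xi^2. \tag{2.1}$$
We take $A_0,A_2>0$ and use a forward difference with step $\Delta t$. Put $\tau_n=A_0(t_n)\Delta t$, $\theta_n=A_2(t_n)\Delta t/(1+\tau_n)$ and $x_n=\theta_n\xi_n$. Then
$$x_{n+1}=f_{a_n}(x_n),\qquad f_a(x)=ax(1-x),\qquad a_n=(1+\tau_n)\frac{\theta_{n+1}}{\theta_n}. \tag{2.2}$$
When $\theta_n$ is constant, $a_n=1+\tau_n$, as in [1]. Equation (2.1) preserves the order of solutions, so the chaos discussed below is a property of the discrete model.

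Let all $a_n$ lie in a *range* $[\alpha,\beta]$, with $1<\alpha\le\beta\le4$. A composition $F_n=f_{a_{n-1}}\circ\dots\circ f_{a_0}$ is called a *word*, and the $a_j$ are its *letters*. We write $c=1/2$. Chaos is measured by the topological entropy $h$ of the sequence [10] and by the Lyapunov exponent
$$\lambda(x)=\limsup_{n\to\infty}\frac1n\ln|F_n'(x)|. \tag{2.3}$$

- A range is **regular** if there are $C,d$ such that $\int_0^1|F_n'|\,dx\le Cn^d$ for all words.
- A range is **chaotic** if some periodic sequence in it has $h>0$, and has a positive limit in (2.3) for almost every $x$ in some interval.

These properties exclude each other. Indeed, for every sequence and almost every $x$,
$$h,\ \lambda(x)\ \le\ \limsup_{n\to\infty}\frac1n\ln^+\!\int_0^1|F_n'|\,dx. \tag{2.4}$$
The first bound holds because an $(n,\varepsilon)$-separated set has at most $1+\varepsilon^{-1}\sum_{j<n}\int|F_j'|$ points. The second follows from Markov's inequality and the Borel–Cantelli lemma. Regularity passes to smaller ranges, and chaos to larger ones.

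We shall often use the chain rule in the form
$$|F_n'(x_0)|=\frac{x_n}{x_0}\prod_{j<n}|\varphi(x_j)|,\qquad \varphi(x)=\frac{2x-1}{1-x}. \tag{2.5}$$
Below, $C,K,\gamma$ denote positive constants, and $A\asymp B$ means that $A/B$ lies between two positive constants.

## III. Analytical results on chaos in temperature on the environmental interface

### A. Two criteria

The *itinerary* of an orbit records on which side of $c$ its points lie. We say that a set $J$ *leads to* a set $T$ if the orbits that start in $J$ and avoid $T$ at times $0,\dots,j-1$ have only polynomially many itineraries of length $j$, uniformly over sequences. Let $\mathcal V_J(n)$ be the larger of $1$ and the supremum of $\int_J|F'|$ over words of length at most $n$.

**Lemma 1.** *If $J$ leads to $T$, then $\mathcal V_J(n)\le Cn^d\,\mathcal V_T(n)$ for some $C,d$.*

*Proof.* Divide $J$ according to the first entrance time $j$ into $T$ and the itinerary of length $j$, putting $j=n$ if there is no earlier entrance. There are polynomially many pieces. On each piece $F_j$ is injective, so a change of variable bounds the integral of $|F_n'|$ over it by $\mathcal V_T(n)$. ∎

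For $3\le\beta<4$ put
$$M=\beta/4,\qquad m=\min\{1-1/\alpha,\ f_\alpha(M)\},\qquad I=[m,M]. \tag{3.1}$$
Every word maps $I$ into itself. An orbit avoiding $I$ lies in $[0,m)$ from time $1$ on and is nondecreasing there. Hence $[0,1]$ leads to $I$.

The second criterion adapts the standard rescaling near a preperiodic critical point [11].

**Lemma 2.** *Suppose a word $P$ has a fixed point $p$ with $|P'(p)|>1$, a word $U$ takes $p$ to $c$, and a word $V$, with last letter in $(\alpha,\beta)$, takes $c$ to $p$. Then the range is chaotic.*

*Proof.* Shorten $U$ and $V$ to remove intermediate visits to $c$. Then $U'(p)\neq0$ and $V(x)=p+\nu(x-c)^2+\dots$ with $\nu\ne0$. Let $G=U\circ P^N$ and $D=G'(p)$. As $N\to\infty$, linearization of $P$ at $p$ gives
$$|D|\to\infty,\qquad D\,[G(p+y/D^2)-c]\to y, \tag{3.2}$$
uniformly for bounded complex $y$.

For $1\le\sigma\le3$, multiply the last letter of $V$ by $1-\sigma/(p\nu D^2)$, obtaining a word $V_\sigma$. In the coordinate $z=-\nu D(x-c)$, the word $G\circ V_\sigma$ becomes an even map $\Phi$. By (3.2), $\Phi(z)\to\sigma-z^2$ uniformly on bounded complex sets, and therefore in $C^2[-4,4]$.

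Thus $\Phi$ has a repelling fixed point $-z_\sigma$, with $z_\sigma$ close to $(1+\sqrt{1+4\sigma})/2$. The difference $\Phi(0)-z_\sigma$ changes sign on $1\le\sigma\le3$, so it vanishes at some $\sigma=2+o(1)$. For that value $\Phi$ maps each half of $[-z_\sigma,z_\sigma]$ onto the whole interval, and has entropy $\ln2$ there.

The map $\Phi$ has negative Schwarzian derivative. By Misiurewicz's theorem [12,13], such a full map has an ergodic invariant probability equivalent to Lebesgue measure. With $\omega(z)=(z_\sigma^2-z^2)^{1/2}$, the $C^2$ convergence gives
$$|\Phi'(z)|\,\omega(z)/\omega(\Phi(z))\to2$$
uniformly. By the ergodic theorem and recurrence, the exponent of $\Phi$ exists almost everywhere and equals $\ln2+o(1)$.

Now repeat the word periodically. If its length is $\ell$, then
$$h\ge\frac{\ln2}{\ell},\qquad \lambda=\frac{\ln2+o(1)}{\ell} \tag{3.3}$$
almost everywhere on an interval. The limit along multiples of $\ell$ is the full limit because $|f_a'|\le4$. ∎

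### B. The exact region of chaos

For $3\le\beta\le27/8$ define $t\in[3/4,1]$ and the critical lower coefficient $\alpha_c$ by
$$\beta=\frac{3t^2}{2t-1},\qquad
\alpha_c(\beta)=\begin{cases}\dfrac{8}{\beta(4-\beta)},&3\le\beta\le\dfrac{16}5,\\[3mm] \dfrac{3}{t(2-t)},&\dfrac{16}5\le\beta\le\dfrac{27}8.\end{cases} \tag{3.4}$$
The two arcs meet at $t=4/5$, where $(\alpha,\beta)=(25/8,16/5)$. The second arc is part of the known saddle-node curve of the two-season logistic model [14].

**Theorem 1.** *Let $1<\alpha\le\beta\le27/8$. If $\beta>3$ and $\alpha<\alpha_c(\beta)$, the range $[\alpha,\beta]$ is chaotic. Otherwise it is regular.*

*Proof.* We first interpret (3.4). Write
$$f_\alpha(f_\beta(x))=\alpha\beta\,x\,Q(x),\qquad Q(x)=(1-x)\bigl(1-\beta x(1-x)\bigr).$$
The larger zero of $Q'(x)=\beta(1-x)(3x-1)-1$ is $s=(1+t)/(3t)$. So the maximum of $Q$ on $[c,1]$ is attained at $c$ or at $s$. Substitution gives
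$$\beta Q(c)=\frac{\beta(4-\beta)}8,\qquad \beta Q(s)=\frac{t(2-t)}3,\qquad \frac{Q(c)}{Q(s)}=\frac{9t(3t-2)}{8(2t-1)^2}. \tag{3.5}$$
The last ratio is at least $1$ exactly when $t\ge4/5$. Consequently
$$\alpha<\alpha_c(\beta)\iff f_\alpha(f_\beta(x))<x\ \text{ for all }x\in[c,1]. \tag{3.6}$$
There are now four cases.

**(a) $\beta>3$ and $\alpha<\alpha_c(\beta)$.** Shrink the range slightly, keeping both inequalities, so that all letters are interior to the original range. The point $p=1-1/\beta$ is a repelling fixed point of $P=f_\beta$.

The set reachable from a given point in exactly $n$ steps is an interval. By (3.6), repetition of $f_\alpha\circ f_\beta$ takes any point of $[c,1]$ below $c$. From $p$ we can therefore reach both $p$ and a point below $c$ in the same number of steps. Hence we can reach $c$.

Since $f_\beta(M)>1/\beta$, the map $f_\beta$ sends each of $[1-p,p]$ and $[p,M]$ into the other. Thus $f_\beta^{2k+1}(c)\ge p$ for all $k$, while $(f_\alpha\circ f_\beta)^k(f_\beta(c))<c$ for some $k$. Hence $p$ is reachable from $c$, and Lemma 2 applies.

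**(b) $\beta\le3$.** We may take $\beta=3$. Measure lengths in the metric $\psi(x)\,dx/x$, where $\psi=\max\{1/3,\varphi\}^{1/2}$. By (2.5), $f_a$ stretches this metric by the factor
$$E_a(x)=|\varphi(x)|\,\psi(f_a(x))/\psi(x), \tag{3.7}$$
which is nondecreasing in $a$. Let $0<x<4/5$, $u=|2x-1|$ and $y=f_3(x)$. Then $\varphi(y)=2(1-3u^2)/(1+3u^2)$, and
$$Y:=\frac{2u}{1-u}\,\varphi(y)=1-\frac{(1-3u)^2(1+u)}{(1-u)(1+3u^2)}\le1. \tag{3.8}$$

- If $\varphi(y)\le1/3$, then $E_3^2=\varphi(x)^2/\max\{1,3\varphi(x)\}<1$, because $-1<\varphi(x)<3$.
- If $\varphi(y)>1/3$ and $x\ge c$, then $E_3^2\le\varphi(x)\varphi(y)=Y$.
- If $\varphi(y)>1/3$ and $x<c$, then $E_3^2=6u(1-u)(1+u)^{-2}\,Y\le3/4$.

So $E_3\le1$, with equality only at $x=2/3$. All words therefore have uniformly bounded derivatives on $I$, and Lemma 1 gives regularity.

**(c) $3<\beta\le16/5$ and $\alpha\ge\alpha_c(\beta)$.** Here $f_\alpha(M)\ge c$ and $\alpha>2$, so $I\subset[c,1]$. All words are monotone on $I$, and Lemma 1 again gives regularity.

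**(d) $16/5<\beta\le27/8$ and $\alpha\ge\alpha_c(\beta)$.** We may take $\alpha=\alpha_c(\beta)$. With $r=(1+t)/3$ one checks that
$$f_\alpha(r)=s,\qquad f_\beta(s)=r,\qquad \varphi(r)\varphi(s)=1. \tag{3.9}$$
Here $3/4\le t\le4/5$, and $m=f_\alpha(M)$ is half the ratio in (3.5). Therefore
$$1-r\le\tfrac5{12}<\tfrac{27}{64}\le m\le c,\qquad s\ge\tfrac34,\qquad \tfrac45\le M\le\tfrac{27}{32},\qquad \alpha\ge\tfrac{25}8.$$
It follows that every letter sends each of $[m,r]$ and $[s,M]$ into the other. Let $T$ be their union. Since $I\setminus T$ lies to the right of $c$, the interval $I$ leads to $T$.

Write an orbit in $T$ as $y_1,x_1,y_2,x_2,\dots$, with $y_j\in[s,M]$ and $x_j\in[m,r]$. By (2.5) and Lemma 1, it suffices to bound the products of the factors $\pi_j=\varphi(y_j)|\varphi(x_j)|$.

Suppose $x_j\ge c$. Then $f_\beta(y_j)\ge c$, which gives $y_j<0.82$ and $\varphi(y_j)<18/5$. For $s\le y<y_j$ and $x=f_\beta(y)$,
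$$\frac{d}{dy}\ln[\varphi(y)\varphi(x)]=\frac1{(2y-1)(1-y)}-\frac{\beta(2y-1)}{(2x-1)(1-x)}<9-\frac{8/5}{1/8}<0.$$
By (3.9), $\pi_j\le\varphi(y_j)\varphi(f_\beta(y_j))\le1$.

Suppose $x_j<c$. Then $\varphi(y_j)\le22/5$ and $|\varphi(x_j)|\le10/37$, so $\pi_j\le44/37$. Moreover, $\pi_j>1$ requires $x_j<17/39$. For $j>1$ this forces $|2x_{j-1}-1|<1/10$, since otherwise $y_j\le0.99M$ and
$$x_j\ge f_\alpha(0.99M)=m+0.01\,\alpha M(1.99M-1)\ge\tfrac{27}{64}+0.0148>\tfrac{17}{39}.$$
So when $\pi_j>1$, the preceding factor is at most $\frac{22}5\cdot\frac2{11}=\frac45$ if $x_{j-1}<c$, and at most $\frac{18}5\cdot\frac29=\frac45$ otherwise. Since $\frac45\cdot\frac{44}{37}<1$, every product $\pi_1\cdots\pi_n$ is at most $44/37$. ∎

For a fluctuation of width $0<w\le1$, define the onset of chaos by
$$b(w)=\inf\{\beta:\ [\beta-w,\beta]\text{ is chaotic}\}.$$
On the first arc of (3.4), the width $\beta-\alpha_c(\beta)$ decreases from $1/3$ to $3/40$. On the second it equals $3(1-t)^3(1+t)/[t(2-t)(2t-1)]$, which increases with $\beta$. Theorem 1 therefore gives the following values.

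| Width | Onset $b(w)$ |
|---|---|
| $w\ge1/3$ | $3$ |
| $3/40<w<1/3$ | the root in $(3,16/5)$ of $b(b-w)(4-b)=8$ |
| $w\le3/40$ | at least $27/8$ |

In particular, the onset jumps by at least $7/40$ at $w=3/40$.

### C. The strength of chaos at the threshold

Let $h_{\max}$ be the supremum of $h$ over all sequences in the range. Let $\lambda_{\max}$ be the supremum of $\operatorname{ess\,sup}_x\lambda(x)$ over the same sequences.

**Theorem 2.** *Fix $1<\alpha<8/3$. For the range $[\alpha,3+\eta]$, as $\eta\downarrow0$,*
$$h_{\max}\sim\lambda_{\max}\sim\frac{2\ln2\;\eta}{\ln(1/\eta)}. \tag{3.10}$$
*Periodic sequences attain both values asymptotically.*

*Proof of the upper bound.* Near $(x,a)=(2/3,3)$ the function $E_a(x)=[\varphi(x)\varphi(f_a(x))]^{1/2}$ is smooth. At that point $\partial_aE=1$, and by (3.8) the maximum in $x$ is nondegenerate. Elsewhere in $(0,4/5)$ we have $E_3<1$. Hence, for small $\eta$,
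$$E_a(x)\le1+\eta+C\eta^2-\gamma(x-2/3)^2\qquad(x\in I,\ a\le3+\eta). \tag{3.11}$$

Let $l_n$ be the length of $F_n(I)$ in our metric. Integration of (3.11) gives $l_{n+1}\le(1+2\eta)l_n-\gamma' l_n^3$. So $l_n$ shrinks by the factor $1-\eta$ whenever $l_n^2\ge3\eta/\gamma'$. After a time $n_0$ depending only on $\alpha$ and $\eta$, every $F_n(I)$ therefore has length $O(\sqrt\eta)$.

Call $j\ge n_0$ a *folding time* if $c\in F_j(I)$. At such a time $E_{a_j}\le K\sqrt\eta$ on all of $F_j(I)$, and the number of monotone pieces at most doubles. At other times $j\ge n_0$ that number does not increase. Put $L=-\ln(K\sqrt\eta)$. If there are $k$ folding times before $n$, then
$$\int_I|F_n'|\le C_\eta\min\{2^k,\ e^{(\eta+C\eta^2)n-kL}\}\le C_\eta\exp\frac{(\eta+C\eta^2)\,n\ln2}{L+\ln2}.$$
Lemma 1 and (2.4) give the upper bound.

*Proof of the lower bound.* We apply the construction of Lemma 2 with $\beta=3+\eta$, $p=1-1/\beta$, $P=f_\beta^2$ and $V=f_{4p}$. The letter $4p$ tends to $8/3$, so it is interior.

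To choose $U$, fix $\alpha'\in(\alpha,8/3)$. By (3.6) and the argument of case (a), some word in $[\alpha',3]$ takes $2/3$ to $c$. Along a shortest such word, all points before the last lie in $(1/2,3/4]$. Its last letter is therefore at most $8/3$. Changing that letter by $O(\eta)$ gives a word $U$ of fixed length with $U(p)=c$ and $|U'(p)|\asymp1$.

With $\rho=1+\eta$,
$$P(p+z)-p=\rho^2z-\beta\rho\eta z^2-2\beta^2\rho z^3-\beta^3z^4.$$
Choose $N$ with $\rho^{2N}\asymp\eta^{-1/2}\ln(1/\eta)$. For complex $z_0=O(\rho^{-4N})$ let $z_j=P^j(p+z_0)-p$. As long as $|z_j|\le2\rho^{2j}|z_0|$ and $j\le N$, the accumulated relative error of the linear approximation is
$$O\Bigl(\sum_j(\eta|z_j|+|z_j|^2)\Bigr)=O\bigl(\rho^{-2N}+\rho^{-4N}/\eta\bigr)=o(1).$$
By induction, $z_N=\rho^{2N}z_0(1+o(1))$. Thus (3.2) holds as $\eta\to0$, and the rest of the proof of Lemma 2 is unchanged. The period is $\ell=2N+O(1)\sim\ln(1/\eta)/(2\eta)$, so (3.3) gives (3.10). ∎

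### D. Small fluctuations

Let $a_\infty=3.5699\ldots$ be the Feigenbaum point and $\delta=4.669\ldots$ the Feigenbaum constant. For an even unimodal map $g$ of $[-1,1]$ with $g(\pm1)=-1$ and a positive fixed point $p$, define
$$\mathcal Rg(z)=-\frac{g(g(pz))}p,\qquad \mathcal L_gW(z)=\frac{|g'(g(pz))|\,W(pz)+W(g(pz))}{p}. \tag{3.12}$$
Let $g_*$ be the Feigenbaum fixed point of $\mathcal R$. Let $\mu$ be the spectral radius of $\mathcal L=\mathcal L_{g_*}$ on $C[-1,1]$. This operator belongs to the family used for random noise in [7–9], where the variance is governed by the version with squared weights.

**Theorem 3.** *Let $\kappa=\ln\delta/\ln\mu$. There are $C_1,C_2>0$ such that, for all small $w$, every range $[\beta-w,\beta]$ with $\beta\le a_\infty-C_1w^\kappa$ is regular, while some such range with $\beta\le a_\infty-C_2w^\kappa$ is chaotic. In particular,*
$$a_\infty-b(w)\asymp w^\kappa. \tag{3.13}$$

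*Proof.* Let $a^{(k)}$ be the parameter of the period-doubling cascade at which $c$ has period $2^k$. Take $a\in[a^{(k)},a^{(k+1)}]$, $0\le i\le k$ and $q=2^i$. Let $I_i$ be the restrictive interval of period $q$ around $c$, with $I_0=[0,1]$. In an affine coordinate $z\in[-1,1]$ on $I_i$, the map $f_a^q$ is $g_i=\mathcal R^ig_0$. We have $g_i(0)\ge0$ and $g_k^2(0)\ge0$. For $i<k$, let $p_i$ be the positive fixed point of $g_i$.

We use the following standard facts, with constants independent of $a,i,k$. The first two are the a priori bounds [13, Ch. VI]. The third expresses the hyperbolicity of $g_*$ and the transversality of the logistic family to its stable manifold [15,16].

- **(R1)** The $g_i$ are bounded in $C^2$, and $g_i'(-1)\ge1+\gamma$, $g_i(0)\le1-\gamma$, $p_i\ge\gamma$.
- **(R2)** For $1\le j\le q$, the map $f_a^{q-j}$ sends an interval $K_j\supset f_a^j(I_i)$ diffeomorphically onto $I_i$. Written as $H_j:K_j\to[-1,1]$, it satisfies $|H_j''/H_j'|\le C/|K_j|$. In particular $|H_j'|\asymp1/|K_j|$.
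- **(R3)** We have $a_\infty-a^{(k)}\asymp\delta^{-k}$, and $\|g_i-g_*\|_{C^1}\le C(\vartheta^i+\vartheta^{k-i})$ for some $\vartheta<1$.

**(a) Sensitivity to fluctuations.** Put $S_i=\sum_{j=1}^q1/|K_j|$. We claim that
$$S_i\asymp\mu^i. \tag{3.14}$$
For $x\in I_i$ with coordinate $z$, let $W_i(z)=\sum_j|H_j'(f_a^j(x))|$, so that $W_i\asymp S_i$. Since $H_j(f_a^j(x))=g_i(z)$, facts (R1) and (R2) show that $\ln W_i$ is uniformly Lipschitz and that $|g_i'(z)|\asymp|z|$. The chain rule gives $W_{i+1}=\mathcal L_{g_i}W_i$. Hence, pointwise,
$$W_{i+1}=\exp\bigl(O(\|g_i-g_*\|_{C^1})\bigr)\,\mathcal LW_i.$$
The operator $\mathcal L$ is positive, and the errors have bounded sum by (R3). Therefore $S_{i+n}\asymp S_i\,\mathcal L^n1$ whenever $i+n\le k$.

Taking $i=0$ gives $S_n\asymp\|\mathcal L^n\|$. Since $k$ is arbitrary, $\|\mathcal L^{i+n}\|\asymp\|\mathcal L^i\|\,\|\mathcal L^n\|$ for all $i,n$. Fekete's lemma, applied in both directions, gives (3.14). Also $\mu\ge2$, because $S_i\ge2^i$.

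**(b) Perturbed returns.** By (R1) we can fix $e,e'>0$ such that every $g_i$ maps $J=[-1+e,1-e]$ into $[-1+e+e',1-2e]$. Let $J_i\subset I_i$ correspond to $J$.

Apply $q$ letters within $w$ of $a$ to a point $x_0\in J_i$ with coordinate $z$. At step $j$ the change of letter moves the point by at most $w$. It changes the $H_j$-coordinate by $O(w/|K_j|)$, and multiplies the derivative of that coordinate with respect to $z$ by $\exp O(w/|K_j|)$. If $wS_i$ is small, induction shows that $x_j\in K_j$ for all $j$. The resulting return map $\tilde g$ satisfies
$$\|\tilde g-g_i\|_{C^1(J)}\le CwS_i. \tag{3.15}$$

**(c) Regularity.** Let $w\le\varepsilon\mu^{-k}$, with $\varepsilon$ a small constant. By (3.14) and (3.15), at every level $i\le k$ all return maps preserve $J$. Let $z_0,z_1,\dots$ be the successive returns of an orbit. For $n\ge1$ we have $z_n\le g_i(0)+C\varepsilon$, and so
$$z_n>0\quad\Longrightarrow\quad z_{n+1}\ge g_i^2(0)-C\varepsilon. \tag{3.16}$$

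For $i<k$ we have $g_i^2(0)=-p_ig_{i+1}(0)\ge-p_i(1-2e)$. A positive return is therefore followed by a positive return or by a point of $J_{i+1}$. Until the orbit enters $J_{i+1}$, the signs of $z_1,z_2,\dots$ change at most once. Between returns the itinerary is fixed by the intervals $K_j$. Hence $J_i$ leads to $J_{i+1}$. Also $[0,1]$ leads to $J_0$, since an orbit avoiding $J_0$ lies to its left from time $1$ on.

At the last level choose a uniform $e_1\in(0,1-e)$ with $|(g_k^2)'|\le1/4$ on $T=[-e_1,e_1]$. If $g_k^2(0)\ge e_1/4$, then (3.16) shows that $J_k$ leads to the empty set. Otherwise $0\le g_k^2(0)<e_1/4$, and (3.16) shows that $J_k$ leads to $T$. In this case any two successive returns contract $T$ into itself, so $\mathcal V_T$ is bounded.

Repeated use of Lemma 1 shows that $[a-w,a]$ is regular. The same holds with any smaller $k$, and Theorem 1 covers $a<2$. Thus
$$w\le\varepsilon\mu^{-k},\quad\beta\le a^{(k+1)}\quad\Longrightarrow\quad[\beta-w,\beta]\text{ is regular}. \tag{3.17}$$

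**(d) Chaos.** Let $a=a^{(k)}$, $i=k\ge1$ and $K\mu^{-k}\le w\le1$, with $K$ a large constant. Consider any range containing $[a-w/2,a]$ in its interior. Let $P=f_a^q$, and let $p$ be the endpoint of $I_k$ fixed by $P$. It is repelling.

To steer $c$ to $p$, choose a sign such that the indices $j$ for which $H_j'$ has that sign contribute at least $S_k/2$. Start at $c$. Use the letter $a-v$ at those steps and $a$ at the others, where $0\le v\le w/2$.

Each $K_j$ lies in $[1/a,1]$, because it meets the critical orbit and the orbit of $1/a$ never enters the interior of $I_k$. So, while $x_j\in K_j$, each altered step lowers the point by at least $v/16$. All these steps move the coordinate $H_j(x_j)$ in the same direction. If the orbit stayed in the $K_j$ for $v=w/2$, the total displacement would be at least $\gamma wS_k>2$, which is impossible. By continuity, for some $v$ one of the $x_j$ lies on $\partial K_j$. Further iteration of $f_a$ takes it to $p$.

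To steer $p$ to $c$, change the last letter of $P$ slightly so that $p$ is sent inside $I_k$. Every interior point of $I_k$ converges under $P$ to the superstable fixed point $c$. After many iterations, a small change of the last letter hits $c$ exactly.

By Lemma 2, $[\beta-w,\beta]$ is chaotic for all $\beta$ slightly above $a^{(k)}$. Choose $k=\ln(1/w)/\ln\mu+O(1)$ appropriately here and in (3.17). Then $\delta^{-k}\asymp w^\kappa$, and the theorem follows from (R3). ∎

### E. Example

For long-term integration of the Earth–environment system, [1] takes $1\le\tau\le3$. Suppose, as there, that $a_n=1+\tau_n$.

If all that is known is $1\le\tau_n\le\tau_{\max}$, then chaos is excluded for every time dependence exactly when $\tau_{\max}\le2$. The frozen-coefficient value $2.57$ is therefore not a safe bound.

The lower bound matters as well. By Theorem 1, the narrow interval $2.12\le\tau_n\le2.2$ admits chaos, although each constant value in it gives a stable two-cycle. The wider and higher interval $2.2\le\tau_n\le2.375$ admits none.

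## IV. Conclusion

We have given a quantitative parameter regime for chaos in the discrete energy balance equation with arbitrarily varying coefficients. It is exact for $\beta\le27/8$, it comes with the sharp growth law (3.10) at the lowest threshold, and it joins the constant-coefficient threshold through the power law (3.13).

In a chaotic range, chaos is proved for suitable periodic coefficients and almost every initial value in an interval. It need not occur for every time dependence. Ranges with $\beta>27/8$ and $\alpha<16/5$ are chaotic by inclusion. The exact boundary for $\beta>27/8$ and $\alpha\ge16/5$ remains open.
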